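# Short proofs of Sedro's fixed-point regularity theorem and of linear response for expanding maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sedro proved that a fixed point which depends continuously on a parameter in a strong norm is differentiable in a weak norm, provided the map has a Taylor expansion with loss of regularity. We prove this theorem from a single inequality, with no preliminary Lipschitz estimate. We also give a self-contained proof of its principal application, linear response for weighted transfer operators of $C^{1+\alpha}$ expanding maps.

## 1. Introduction

### Known results

The main theorem of Sedro's paper [11] is its Theorem 1, restated below as Theorem A. The simplest proof I know of is the original one [11, §2.2], to which [12] also refers. It follows the classical argument for differentiating an implicit function:

1. Solve the linearized equation for the increment $z$ of the fixed point.
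2. Restrict the parameter increment $h$, and absorb part of the remainder to obtain $z=O(h)$.
3. Substitute this bound into the equation to obtain an $o(h)$ error.

The principal application is linear response for expanding maps [11, Theorem 3]. Its proof uses Theorem A, Ruelle's spectral gap theorem [10] on two Hölder spaces, three lemmas on composition operators, and a remainder estimate of de la Llave and Obaya [9].

Other routes to linear response are the spectral perturbation theorem of Gouëzel and Liverani [4] and the cone method of Sedro and Rugh [13]. Both also apply in settings not considered here. For linear Markov operators there are direct arguments by Hairer and Majda [5] and by Galatolo and Sedro [3]. These take contraction or resolvent bounds, and differentiability of the operator, as hypotheses.

### What is new

The contribution is in the proofs.

**The main theorem (§2).** Steps 2 and 3 are replaced by one inequality for the relative error, valid for every admissible $h\ne0$. There is no choice of a smaller neighbourhood, no intermediate $O(h)$ statement, and no second use of the equation. The inequality also gives a sharp error bound. The original proof is already short, and both proofs begin with step 1, so the saving here is modest.

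**Linear response (§3).** The saving here is larger. We show that $f\mapsto\log\mathcal L_u e^f$ is a one-step contraction in an explicit Hölder seminorm. This one estimate gives the eigenfunction, the spectral gap on $C^\beta$, and Lipschitz dependence on $u$. Differentiability then follows from a sup-norm remainder bound and interpolation. We recover Theorem 3, Corollary 1 and the Hölder continuity of the fixed point in Theorem 2 of [11], using only calculus, Arzelà–Ascoli and Banach's contraction principle.

The higher-order Theorem 4 and Corollary 2 of [11] are not treated.

## 2. The main theorem

Let $\mathcal B,X_0,X_1$ be Banach spaces, with $X_1$ continuously embedded in $X_0$. Write $\|\cdot\|_0$ for the norm of $X_0$. We identify $X_1$ with its image, so the two compatible maps $F_0,F_1$ of [11] become one map $F$.

**Theorem A** ([11, Theorem 1]). *Let $\mathcal U$ be a neighbourhood of $u_0\in\mathcal B$, let $A\subset X_1$, and let $F:\mathcal U\times A\to A$. Assume:*

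*(i) For each $u\in\mathcal U$, the map $F(u,\cdot)$ has a fixed point $\phi(u)$, and $\phi:\mathcal U\to X_1$ is continuous at $u_0$.*

*(ii) There are bounded linear maps $P:\mathcal B\to X_0$ and $Q:X_1\to X_0$ such that, whenever $u_0+h\in\mathcal U$ and $\phi(u_0)+z\in A$,*

$$
F(u_0+h,\phi(u_0)+z)-F(u_0,\phi(u_0))
=Ph+Qz+(\|h\|+\|z\|_0)\,\epsilon(h,z). \tag{1}
$$

*Here $\epsilon(h,z)\to0$ in $X_0$ as $(h,z)\to0$ in $\mathcal B\times X_1$.*

*(iii) $I-Q$ extends to a bounded invertible operator on $X_0$.*

*Then $\phi:\mathcal U\to X_0$ is Fréchet differentiable at $u_0$, with derivative $D=(I-Q)^{-1}P$.*

Sedro also assumes that $A$ is closed and that $F$ and $\phi$ are continuous everywhere. We do not need this. The condition on $z$ in (ii) is printed in [11] as $z\in A$. The condition above is the one that makes (1) meaningful, and it is the one used there.

**Proof.** For $h\ne0$ with $u_0+h\in\mathcal U$, put

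$$
z=\phi(u_0+h)-\phi(u_0),\qquad t=\frac{\|z-Dh\|_0}{\|h\|}.
$$

The left side of (1) equals $z$, so $z-Dh=(\|h\|+\|z\|_0)(I-Q)^{-1}\epsilon(h,z)$. Since $\|z\|_0\le(\|D\|+t)\|h\|$,

$$
\frac{t}{1+\|D\|+t}\;\le\;\frac{\|z-Dh\|_0}{\|h\|+\|z\|_0}\;=\;\|(I-Q)^{-1}\epsilon(h,z)\|_0. \tag{2}
$$

As $h\to0$, (i) gives $z\to0$ in $X_1$, so the right side tends to $0$. Hence $t\to0$. ∎

**Remark.** Let $\eta$ be the right side of (2). Its middle expression shows that $\eta\le t$. Thus, when $\eta<1$,

$$
\eta\le t\le(1+\|D\|)\frac{\eta}{1-\eta}.
$$

The upper bound is an equality when all three spaces are $\mathbb R$, $h>0$ and $z\ge Dh\ge0$. The bound $\eta\le t$ gives a converse. Given (iii), expansion (1) holds along the fixed points with $\epsilon\to0$ if and only if the conclusion of the theorem holds.

## 3. Linear response

### 3.1 Statement

Let $X$ be a compact connected smooth Riemannian manifold without boundary. Let $\mathcal U$ be open in a Banach space, and let $0<\alpha<1$. Suppose that

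$$
T:\mathcal U\times X\to X,\qquad g:\mathcal U\times X\to(0,\infty)
$$

are $C^1$ with locally $\alpha$-Hölder derivatives, and that each $T_u$ is expanding. Define

$$
\mathcal L_uw(x)=\sum_{T_uy=x}g(u,y)\,w(y).
$$

**Theorem B.** *Each $\mathcal L_u$ has an eigenvalue $\lambda_u>0$, with a positive eigenfunction $\phi_u\in C^{1+\alpha}$ and a positive eigenform $\ell_u$. On $C^\beta$, for $0<\beta\le\alpha$, the operators $\lambda_u^{-n}\mathcal L_u^n$ converge exponentially to the projector $\Pi_u=\phi_u\ell_u(\cdot)/\ell_u(\phi_u)$.*

*Fix $u_0$ and normalize by $\ell_{u_0}(\phi_u)=1$. Then, for $0\le\beta<\alpha$:*

*(a) The map $u\mapsto\phi_u$ is locally Lipschitz into $C^\alpha$ and locally $(\alpha-\beta)$-Hölder into $C^{1+\beta}$.*

*(b) The maps $u\mapsto\lambda_u$ and $u\mapsto\phi_u\in C^\beta$ are Fréchet differentiable. For $\beta>0$, the remainders are $O(\|h\|^{1+\alpha-\beta})$.*

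*(c) With $\lambda=\lambda_{u_0}$, $\Pi=\Pi_{u_0}$ and $R=\mathcal L_{u_0}-\lambda\Pi$,*

$$
D_u\phi_u\big|_{u_0}=\lambda^{-1}(I-\lambda^{-1}R)^{-1}(I-\Pi)\,\partial_u(\mathcal L_u\phi_{u_0})\big|_{u_0}.
$$

Sedro defines the spectral data on $C^{1+\alpha}$, and they are the same objects. Indeed, $\phi_u\in C^{1+\alpha}\subset C^\alpha$, so $\lambda_u$ is also the eigenvalue of largest modulus on $C^{1+\alpha}$. On both spaces the spectral projector is $\lim\lambda_u^{-n}\mathcal L_u^n$.

Several ideas in the proof come from earlier work. Contracting a positive operator projectively goes back to Birkhoff [1]. Coupling with a bounded or concave modification of the distance appears in Hairer–Mattingly [6] and Eberle [2]. Kloeckner, Lopes and Stadlbauer [8] use coupling to obtain a spectral gap for expanding maps, after constructing the eigenfunction separately. Here we apply coupling to the derivative of a nonlinear map. The resulting uniformity in $u$ makes spectral stability theory [7] unnecessary.

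### 3.2 Notation

Rescale the metric so that $\operatorname{diam}X\le1$. Write $[w]_\beta$ for the Hölder seminorm and $\|w\|_{C^\beta}=\|w\|_\infty+[w]_\beta$. We use the elementary inequality

$$
[w]_\beta\le(2\|w\|_\infty)^{1-\beta/\alpha}\,[w]_\alpha^{\beta/\alpha}. \tag{3}
$$

It follows by bounding $|w(x)-w(x')|$ both by $2\|w\|_\infty$ and by $[w]_\alpha d(x,x')^\alpha$.

Using local orthonormal frames and a partition of unity, embed the tangent bundle smoothly in $X\times\mathbb R^N$, by a linear isometry on each fibre. Gradients are then $\mathbb R^N$-valued functions. Put

$$
a_u=\log g(u,\cdot),\qquad
E_u(y)=\big((D_yT_u)^{-1}\big)^*,\qquad
Y_u(y)=-(D_yT_u)^{-1}\partial_uT_u(y),
$$

where $E_u(y)$ is extended by zero on $(T_yX)^\perp$.

We work in a ball $V$ of diameter at most $1$ around an arbitrary point of $\mathcal U$. By compactness of $X$, we may choose $V$ so that $\|E_u(y)\|\le\theta<1$ and so that $a,\nabla a,\partial_ua,E,Y$ are bounded and $\alpha$-Hölder on $V\times X$. Constants $C$ are uniform on $V$. Fix $K>0$ with

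$$
\theta\,(K+\operatorname{Lip}a_u)\le K\qquad(u\in V).
$$

Define

$$
G_uf=\log\mathcal L_ue^f,\qquad
M_{u,f}w=\frac{\mathcal L_u(e^fw)}{\mathcal L_ue^f}.
$$

Thus $M_{u,f}w(x)$ is an average of $w$ over the preimages $y$ of $x$, with probabilities

$$
p(y)=\exp\big((a_u+f)(y)-G_uf(x)\big).
$$

Each $T_u$ is a finite covering, and its local inverse branches are $C^1$ in $(u,x)$. For $f,z\in C^1$, the chain rule gives the pointwise identities

$$
\nabla G_uf=M_{u,f}\big(E_u\nabla(a_u+f)\big), \tag{4}
$$

$$
\frac{d}{dt}\Big|_{t=0}G_{u+th}(f+tz)=M_{u,f}(z+b_{u,f}h), \tag{5}
$$

where $b_{u,f}h=\partial_ua_u\,h+\langle\nabla(a_u+f),Y_uh\rangle$.

### 3.3 Two lemmas on averages

**Lemma 1.** *For $0<\beta\le\alpha$, there are a seminorm $|\cdot|_\beta$ equivalent to $[\cdot]_\beta$ and a number $\kappa_\beta<1$ such that, for $u\in V$, $\operatorname{Lip}f\le K$ and real $w\in C^\beta$,*

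$$
\operatorname{Lip}G_uf\le K,\qquad |M_{u,f}w|_\beta\le\kappa_\beta|w|_\beta.
$$

**Proof.** Let $d=d(x,x')$. Lifting a shortest path from $x$ to $x'$ gives a bijection $y\mapsto y'$ between their preimages, with $d(y,y')\le\theta d$. The values of $a_u+f$ at paired points differ by at most $Kd$. Hence $|G_uf(x)-G_uf(x')|\le Kd$, and

$$
p(y')\ge q\,p(y),\qquad q=e^{-2Kd}.
$$

Choose $H$ so large that $H':=2K+\theta^\beta H<H$. Set

$$
\omega(s)=1-e^{-Hs^\beta},\qquad
|w|_\beta=\sup_{x\ne x'}\frac{|w(x)-w(x')|}{\omega(d(x,x'))}.
$$

Since $\omega(s)$ is comparable to $s^\beta$ on $[0,1]$, this seminorm is equivalent to $[\cdot]_\beta$.

Write $M=M_{u,f}$ and suppose $|w|_\beta\le1$. As $\omega\le1$, we may add a constant to $w$ so that $0\le w\le1$. Then

$$
Mw(x')\ge q\sum_y p(y)w(y')\ge q\big(Mw(x)-\omega(\theta d)\big).
$$

Using $Mw\le1$ and $d\le d^\beta$, we obtain

$$
Mw(x)-Mw(x')\le1-q+q\,\omega(\theta d)
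=1-e^{-2Kd-H\theta^\beta d^\beta}\le1-e^{-H'd^\beta}.
$$

The ratio $(1-e^{-H's})/(1-e^{-Hs})$ is continuous and less than $1$ on $(0,1]$, and it tends to $H'/H<1$ at $0$. Take $\kappa_\beta$ to be its supremum. ∎

**Lemma 2.** *Let $u,v\in V$, let $f,\tilde f$ be $K$-Lipschitz, and let $w\in C^\alpha$ be scalar- or vector-valued. Then*

$$
[M_{u,f}w]_\alpha\le[w]_\alpha+4K\|w\|_\infty, \tag{6}
$$

$$
\|(M_{v,\tilde f}-M_{u,f})w\|_\infty
\le C\big(\|v-u\|^\alpha+\|\tilde f-f\|_\infty\big)\|w\|_{C^\alpha}. \tag{7}
$$

**Proof.** Both statements compare two averages over paired points. Suppose paired points are within distance $\delta$, and their exponents $a+f$ differ by at most $\rho$. The probabilities then satisfy $p'\ge e^{-2\rho}p$, so

$$
\sum|p-p'|=2\sum(p-p')_+\le4\rho.
$$

The averages therefore differ by at most $[w]_\alpha\delta^\alpha+4\rho\|w\|_\infty$.

For (6), use the pairing of Lemma 1, with $\delta=d$ and $\rho=Kd$.

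For (7), follow the preimages of a fixed $x$ as the parameter moves along the segment from $u$ to $v$. Since $Y$ is bounded, we may take $\delta=C\|v-u\|$ and $\rho=C\|v-u\|+\|\tilde f-f\|_\infty$. ∎

### 3.4 Proof of Theorem B

**Step 1: the eigenfunction and the gap.** If $f\in C^{1+\alpha}$ and $\operatorname{Lip}f\le K$, then (4) and (6) give

$$
[\nabla G_uf]_\alpha\le\theta[\nabla f]_\alpha+C_0,
$$

with $C_0$ independent of $f$ and $u$. Fix $x_*\in X$ and put

$$
\mathcal K=\Big\{f\in C^{1+\alpha}:\ f(x_*)=0,\ \operatorname{Lip}f\le K,\ [\nabla f]_\alpha\le\frac{C_0}{1-\theta}\Big\}.
$$

This convex set is preserved by $f\mapsto G_uf-G_uf(x_*)$. It is compact in $C^1$ by Arzelà–Ascoli, and hence complete for the distance $|\tilde f-f|_\alpha$. By (5),

$$
G_u\tilde f-G_uf=\int_0^1M_{u,f+t(\tilde f-f)}(\tilde f-f)\,dt,
$$

so Lemma 1 shows that the map is a contraction. Its fixed point $f_u\in\mathcal K$ satisfies

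$$
G_uf_u=f_u+\log\lambda_u
$$

for some $\lambda_u>0$. Equivalently, $\mathcal L_ue^{f_u}=\lambda_ue^{f_u}$.

Fix $u$ and write $M=M_{u,f_u}$. Let $0<\beta\le\alpha$ and $w\in C^\beta$. The intervals $[\min M^nw,\max M^nw]$ are nested, because $M$ is an average. By Lemma 1 they shrink to a point $m(w)$, and

$$
\|M^nw-m(w)\|_{C^\beta}\le C\kappa_\beta^n\|w\|_{C^\beta}. \tag{8}
$$

The functional $m$ is linear and positive, with $m(1)=1$ and $mM=m$. Since

$$
Mw=\lambda_u^{-1}e^{-f_u}\mathcal L_u(e^{f_u}w),
$$

(8) proves the first assertions of the theorem, with $\ell_u(w)=m(e^{-f_u}w)$. In particular, $\lambda_u$ and $f_u$ do not depend on the choice of $V$.

The normalized eigenfunction is

$$
\phi_u=e^{f_u}/\ell_{u_0}(e^{f_u}).
$$

This is a smooth function of $f_u$ in each of the Banach algebras $C^\beta$, $C^\alpha$ and $C^{1+\beta}$. It therefore suffices to prove (a) and (b) for $f_u$ and $\log\lambda_u$.

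**Step 2: proof of (a).** For $u,u+h\in V$, put

$$
z=f_{u+h}-f_u,\qquad c=\log\lambda_{u+h}-\log\lambda_u.
$$

Let $M_t$ and $b_t$ be the operators in (5) at the point $(u+th,f_u+tz)\in V\times\mathcal K$. Thus $M_0=M$. Integrating (5) gives

$$
z+c=\int_0^1M_t(z+b_th)\,dt. \tag{9}
$$

The definition of $\mathcal K$ gives $\|b_th\|_{C^\alpha}\le C\|h\|$. Applying $|\cdot|_\alpha$ to (9), we get $|z|_\alpha\le\kappa_\alpha|z|_\alpha+C\|h\|$. Since $z(x_*)=0$,

$$
\|z\|_{C^\alpha}\le C\|h\|. \tag{10}
$$

Next put $W_u=E_u\nabla(a_u+f_u)$, which is bounded in $C^\alpha$. By (4),

$$
\nabla z=M_1(W_{u+h}-W_u)+(M_1-M_0)W_u.
$$

With (7) and (10), this gives $\|\nabla z\|_\infty\le\theta\|\nabla z\|_\infty+C\|h\|^\alpha$. Hence

$$
\|\nabla z\|_\infty\le C\|h\|^\alpha. \tag{11}
$$

Also $[\nabla z]_\alpha\le C$, so (3) yields $\|z\|_{C^{1+\beta}}\le C\|h\|^{\alpha-\beta}$. This proves (a).

**Step 3: proof of (b).** We may assume $\beta>0$, since the case $\beta=0$ then follows. Rewrite (9) as

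$$
(I-M)z+c=M(b_0h)+r, \tag{12}
$$

where

$$
r=\int_0^1\Big((M_t-M_0)(z+b_0h)+M_t(b_th-b_0h)\Big)\,dt.
$$

By (6) and (10), $[r]_\alpha\le C\|h\|$.

In the sup norm, the first term of the integrand is $O(\|h\|^{1+\alpha})$ by (7) and (10). So is the second, by (11) and

$$
\|b_th-b_0h\|_\infty\le C\big(\|h\|^\alpha+\|\nabla z\|_\infty\big)\|h\|.
$$

Inequality (3) now gives $\|r\|_{C^\beta}\le C\|h\|^{1+\alpha-\beta}$.

Applying $m$ to (12) gives $c=m(b_0h)+O(\|h\|^{1+\alpha})$. This proves (b) for $\log\lambda_u$.

By (8), the operator $J=\sum_{n\ge0}(M^n-m)$ is bounded on $C^\beta$. It annihilates constants and satisfies $J(I-M)=I-m$. Applying it to (12) gives

$$
z-m(z)=JM(b_0h)+O(\|h\|^{1+\alpha-\beta})\quad\text{in }C^\beta. \tag{13}
$$

Subtract from each side its value at $x_*$. The left side becomes $z$. The right side remains a bounded linear function of $h$ plus a remainder of the same order. This proves (b).

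**Step 4: proof of (c).** Take $u=u_0$ and $\phi=\phi_{u_0}$, so that $\ell_{u_0}(\phi w)=m(w)$. By (10),

$$
\phi_{u_0+h}=\frac{\phi\,e^z}{m(e^z)}=\phi+\phi\,(z-m(z))+O(\|h\|^2)\quad\text{in }C^\alpha.
$$

By (13), the derivative is therefore $h\mapsto\phi\,JM(b_0h)$. Identity (5) with $z=0$ gives

$$
\phi\,M(b_0h)=\lambda^{-1}\partial_u(\mathcal L_u\phi)\big|_{u_0}h.
$$

Moreover, for every $n\ge0$,

$$
\phi\,(M^n-m)w=(\lambda^{-n}\mathcal L_{u_0}^n-\Pi)(\phi w)=(\lambda^{-1}R)^n(I-\Pi)(\phi w).
$$

Taking $w=M(b_0h)$ and summing over $n$ proves (c). ∎
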